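# Depth equals genus: $\mathfrak{grt}_1$ and hairy graph cohomology beyond genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward, building on Felder, identified the sign part of genus 2 graph cohomology with the depth 2 part of $\mathfrak{grt}_1$. Both asked what happens beyond 2. We show that in every genus $g\ge2$ the lowest-degree cohomology is exactly the space of depth $g$ solutions of a linearized pentagon equation. This space contains the depth $g$ part of $\mathfrak{grt}_1$, lies in the linearized double shuffle space, and equals both for $g=3$. We also prove, in all depths, Felder's conjecture that Willwacher's isomorphism identifies the depth filtration with the filtration by maximal valence.

## 1. Introduction

### Notation

We work over $\mathbb Q$. Let $G_{g,n}$ be the chain complex spanned by connected tadpole-free graphs of first Betti number $g$ with $n$ unlabelled hairs. Every vertex has valence at least three, counting hairs. Edges and hairs are odd, the degree is the number of edges, and the differential contracts edges. Put
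$$\mathcal H^e(g,n)=H^e(G_{g,n}^*).$$
By [Wa, Theorem 1.1], this is the cohomology $H^{e-1}(\mathsf L(g,n)_{\Lambda_n})$ of the anti-invariants of Ward's Lie graph homology model. By [CGP], it is also the sign multiplicity space of $W_0H^e_c(\mathcal M_{g,n})$.

For a finite set $S$, the Drinfeld–Kohno Lie algebra $\mathfrak t(S)$ has generators $t_{ij}=t_{ji}$, $i\ne j$. Its relations are $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The Lie algebra $\mathfrak{grt}_1$ consists of the $\psi\in\mathrm{Lie}(x,y)$ satisfying
$$\psi(x,y)=-\psi(y,x),\qquad \psi(x,y)+\psi(y,z)+\psi(z,x)=0\quad(x+y+z=0),$$
and the pentagon equation
$$\psi(t_{01},t_{12}+t_{13})+\psi(t_{02}+t_{12},t_{23})=\psi(t_{12},t_{23})+\psi(t_{01}+t_{02},t_{13}+t_{23})+\psi(t_{01},t_{12}).$$
The *weight* is the total degree, and the *depth* is the lowest degree in $y$. Let $\mathrm{Lie}_{w,g}\subset\mathrm{Lie}(x,y)$ be the part of weight $w$ and $y$-degree $g$. Taking leading terms identifies the depth-graded piece $\mathrm{gr}^g_w\mathfrak{grt}_1$ with a subspace of $\mathrm{Lie}_{w,g}$.

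### Known results

- Felder [Fe] proved $\mathrm{gr}^2_{n+1}\mathfrak{grt}_1\cong\mathcal H^{n+2}(2,n)$ for odd $n$, using [CCTW]. Ward [Wa, Theorem 1.4] proved $\mathrm{gr}^2_{n+2}\mathfrak{grt}_1\cong H^*(\mathsf L(2,n)_{\Lambda_n})$ for even $n$. Both ask for an extension to higher genus.
- Willwacher [Wi] proved $H^0(\mathsf{GC}_2)\cong\mathfrak{grt}_1$. Felder filtered $\mathsf{GC}_2$ by the number of vertices minus the maximal valence. He proved that this matches depth on $\mathrm{gr}^2$, and conjectured that it does so in all depths.
- Turchin and Willwacher [TW] expressed $\mathcal H^*(g,n)$ through graph complexes with local coefficients. In genus 3, Bibby, Chan, Gadish and Yun [BCGY] computed it by machine for $n\le13$.
- The Deligne–Drinfeld conjecture is now a theorem [OA, Wi2]. It does not describe the depth filtration, and we do not use it.

To my knowledge, the comparison between depth and genus has not previously been carried beyond 2.

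### New results

Let $\mathfrak p(S)$ be obtained from $\mathfrak t(S)$ by adjoining generators $x_i$, $i\in S$, with relations
$$[x_i,x_j]=[x_k,t_{ij}]=[x_i+x_j,t_{ij}]=0\qquad(i,j,k\text{ distinct}).$$
For $g\ge2$, let $\mathfrak{lp}_{w,g}\subset\mathrm{Lie}_{w,g}$ be the space of solutions of the *linearized pentagon equation* in $\mathfrak p(\{1,2,3\})$:
$$\psi(x_1,t_{12}+t_{13})+\psi(x_2,t_{23})=\psi(x_1+x_2,t_{13}+t_{23})+\psi(x_1,t_{12}).\tag{LP}$$
Let $\mathfrak{ls}_{w,g}$ be the linearized double shuffle space, recalled in §5.

**Theorem A.** *Let $g\ge2$, $n\ge1$ and $w=g+n-1$.*

1. *There is a canonical isomorphism $\mathcal H^{2g+n-2}(g,n)\cong\mathfrak{lp}_{w,g}$. This space is zero for even $n$, and there is no cohomology in lower degrees.*
2. *We have $\mathrm{gr}^g_w\mathfrak{grt}_1\subseteq\mathfrak{lp}_{w,g}\subseteq\mathfrak{ls}_{w,g}$.*
3. *Hence for every $g\ge 2$ there is an injection*
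$$\mathrm{gr}^g\mathfrak{grt}_1\hookrightarrow\bigoplus_{n\text{ odd}}H^{2g+n-3}(\mathsf L(g,n)_{\Lambda_n}).$$
*It is an isomorphism for $g=2$ and $g=3$.*

For $n\ge2$, formula (4.2) shows that $\mathfrak{lp}_{w,g}$ is also a direct summand of $\mathcal H^{2g+n-2}(g,n-1)$. For $g=2$ and $n$ odd, this summand is the whole cohomology, which is Ward's formulation.

**Theorem B (Felder's conjecture).** *Let $0\neq\psi\in\mathfrak{grt}_1$ have weight $w$. Among the cocycles of $\mathsf{GC}_2$ representing $\psi$, the least possible maximal valence is*
$$w+1-\operatorname{depth}(\psi).$$
*It is attained by a cocycle supported on graphs without cut vertices. Since these graphs have $w+1$ vertices, Willwacher's isomorphism identifies Felder's filtration with the depth filtration.*

**Theorem C.**

1. *Fix $g\ge2$. For large odd $n$, the dimension of $\mathcal H^{2g+n-2}(g,n)$ lies between two positive constant multiples of $n^{g-1}$. This dimension is the sign multiplicity in the top-weight cohomology of $\mathcal M_{g,n}$ in its virtual cohomological dimension $4g-4+n$.*
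2. *Put $D=(1-t^2)(1-t^4)(1-t^6)$ and*
$$\sum a_mt^m=\frac{t^8+t^{10}-t^{12}}D,\qquad \sum b_mt^m=1+\frac{t^9}D.$$
*For every $n\ge1$, $\mathcal H^*(3,n)$ is concentrated in degrees $n+4,\ n+5,\ n+6$, with dimensions $a_{n-1},\ a_n+b_{n-1},\ b_n$.*

The classes counted by $b_m$ show why one must single out a degree beyond genus 2.

I do not prove that the injection in Theorem A(3) is onto for $g\ge4$. By A(2), this would follow from Goncharov's conjecture $\mathrm{gr}\,\mathfrak{grt}_1=\mathfrak{ls}$ [Go2, §1].

## 2. Graphs with external vertices

This section adapts arguments of Lambrechts–Volić [LV] and Ševera–Willwacher [SW] to graphs with hairs.

Fix $k\ge0$ colours. An *$S$-graph* is a finite graph with external vertices $S$, some internal vertices, and coloured hairs attached to vertices of either kind. We require that:

- every connected component meets $S$;
- every internal vertex has at least two edge-ends, and valence at least three counting hairs.

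Edges and hairs are odd. In particular, a graph vanishes if it has parallel edges or two hairs of one colour at a vertex. A graph with $E$ edges, $H$ hairs and $V$ internal vertices has degree $E+H-2V$, weight $E+H-V$, and depth $E-V$. It *touches* $s\in S$ if an edge or hair is attached to $s$.

The span $\mathcal G(S)$ of the $S$-graphs is a commutative dg algebra. The product glues along $S$. The differential contracts non-tadpole edges having an internal endpoint. It preserves the weight, the number of hairs of each colour, and the set of touched vertices. Each weight is finite-dimensional, because $3V\le2E+H$.

We use two variants: one allows tadpoles, and the other is its quotient by the graphs with tadpoles. Sections 2 and 3 apply to both.

As an algebra, $\mathcal G(S)$ is free on the *internally connected* graphs, those that remain connected after removing the points of $S$. Let $I(S)$ be the complex of indecomposables. We view $I(S)^*$ as a space of functions on graphs and grade it by $1-E-H+2V$.

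We use the following standard facts about connected weight-graded commutative dg algebras of finite type that are free as algebras (see [Be, SW]). The quadratic part of the differential defines a bracket on the dual of the indecomposables. It makes their cohomology a Lie algebra, functorially. If the algebra is quasi-isomorphic to a Koszul algebra generated in degree and weight one, this Lie algebra is the quadratic dual, concentrated in degree zero.

Let $\omega_{ij}$ be the single edge joining $i\neq j$, and let $\xi_i^a$ be the single hair of colour $a$ at $i$. Denote the dual cocycles by $t_{ij}$ and $x_i^a$.

**Proposition 2.1.** *The cohomology $\mathfrak h(S)=H(I(S)^*)$ is concentrated in degree zero and is the same for both variants. For $s\in S$ there is an exact sequence of Lie algebras*
$$0\to\mathfrak f_s\to\mathfrak h(S)\to\mathfrak h(S\setminus s)\to0,$$
*where $\mathfrak f_s$ is generated by the $x_s^a$ and $t_{sj}$, subject only to $[x_s^a,x_s^b]=0$. Moreover, $\mathfrak h(S)=\mathfrak t(S)$ for $k=0$, and $\mathfrak h(S)=\mathfrak p(S)$ for $k=1$.*

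*Proof.* Let $\mathcal F=\mathcal G(S)\otimes_{\mathcal G(S\setminus s)}\mathbb Q$. It is free on the internally connected graphs touching $s$. Consider two subspaces of $\mathcal F$:

- $U_1$ is spanned by graphs in which $s$ is univalent and joined to an internal vertex.
- $U_2$ is spanned by graphs in which $s$ has an edge-end and valence at least two.

Their sum is a dg ideal, and $dU_2\subset U_2$. The component $U_1\to U_2$ of $d$ contracts the edge at $s$. It is bijective: the inverse makes $s$ internal and joins it to a new external vertex $s$. Thus $U_1\oplus U_2$ is acyclic.

The quotient of $\mathcal F$ by this ideal is the exterior algebra on the $\xi_s^a$ and $\omega_{sj}$, modulo all products $\xi\omega$ and $\omega\omega$. It has quadratic monomial relations, so it is Koszul. Its dual Lie algebra is $\mathfrak f_s$.

The complex $I(S)$ is the direct sum of $I(S\setminus s)$ and the indecomposables of $\mathcal F$. Induction on $|S|$ now gives everything except the presentations.

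Let $k\le1$. A bracket of two generators can be nonzero only on tadpole-free graphs with one trivalent internal vertex. The differentials of these graphs are
$$\omega_{ij}\omega_{il}-\omega_{ij}\omega_{jl}+\omega_{il}\omega_{jl}\qquad\text{and}\qquad\omega_{ij}(\xi_i-\xi_j).$$
Pairing with these expressions shows that the defining relations of $\mathfrak t(S)$, respectively $\mathfrak p(S)$, hold in $\mathfrak h(S)$.

In the presented Lie algebra, the relations show that the generators involving $s$ generate a subalgebra that is an ideal. This subalgebra maps isomorphically to the free Lie algebra $\mathfrak f_s$. The quotient is the presented algebra for $S\setminus s$. Induction finishes the proof. ∎

A map $f:S\to T$ acts on graphs by merging external vertices. The induced Lie map $\mathfrak p(T)\to\mathfrak p(S)$ is
$$x_i\mapsto\sum_{f(a)=i}x_a,\qquad t_{ij}\mapsto\sum_{f(a)=i,\ f(b)=j}t_{ab}.$$
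For $T\subset S$, extension of cochains by zero is dual to the dg algebra map that kills graphs touching $S\setminus T$. It induces the evident inclusion $\mathfrak p(T)\to\mathfrak p(S)$.

For disjoint sets $A,B$, write
$$\psi^{A,B}=\psi\Big(\sum_{a\in A}x_a,\sum_{a\in A,\,b\in B}t_{ab}\Big).$$
Then (LP) reads $\psi^{1,23}+\psi^{2,3}=\psi^{12,3}+\psi^{1,2}$.

## 3. Graphs with one leg

Fix a weight $w\ge2$. Let $J$ be the quotient of $I(\{1\})$ by the graphs in which the external vertex has valence at least two. In a graph of $J$, call the edge at the external vertex the *leg*. It is never contracted.

Let $J_{g,\mathbf m}$ be the part of $J$ with first Betti number $g$ and $m_a$ hairs of colour $a$. Put $m=\sum m_a$. This part has depth $g$ and weight $g+m$. A graph with $e$ edges besides the leg has degree
$$e-(2g+m-2)\tag{3.1}$$
in $J^*$.

Let $\bar I_r\subset I(\{1,\dots,r\})$ be the weight $w$ summand of graphs touching every external vertex, and let $N_r=\bar I_r^*$. Let $\Delta:N_1\to N_2$ be dual to merging the two external vertices. By Proposition 2.1, $N_1$ is acyclic and each $N_r$ has cohomology only in degree zero.

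The next result is a version with hairs of the Harrison complex comparison in [Tu, Wi].

**Proposition 3.1.** *For every $k$, we have $H^i(J^*)=0$ for $i\le0$. For $k=1$ there is an isomorphism*
$$\Phi:H^1(J_{g,m}^*)\xrightarrow{\ \sim\ }\{\psi\in\mathrm{Lie}_{g+m,g}:\ \psi\text{ satisfies (LP) and }\psi^{1,2}=\psi^{2,1}\}.$$
*Explicitly, if a cocycle $c\in J^*\subset N_1$ equals $db$ with $b\in N_1$, then $\Delta b$ represents $\Phi(c)^{1,2}$.*

*Proof.* Let $\Omega$ be the category of nonempty finite sets and surjections. Merging makes $r\mapsto\bar I_r$ a functor $\bar I$ on $\Omega$. Let $T_\ell\subset\bar I_\ell$ be spanned by the graphs whose external vertices are all univalent. Cutting a graph at its external vertices gives a natural isomorphism of graded spaces
$$\bar I_r=\bigoplus_\ell\mathbb Q[\mathrm{Surj}(\ell,r)]\otimes_{S_\ell}T_\ell.$$
Hence, for a contravariant functor $P$ on $\Omega$, the complex $P\otimes_\Omega\bar I$ has underlying space $\bigoplus_\ell P(\ell)\otimes_{S_\ell}T_\ell$. It is therefore exact in $P$.

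Put $P_r=\mathbb Q[\mathrm{Surj}(-,r)]$, so that $P_r\otimes_\Omega\bar I=\bar I_r$. Let $\tau$ be $\mathbb Q$ on one-point sets and zero on all others, so that $\tau\otimes_\Omega\bar I=J$.

Write surjections as ordered partitions, and consider
$$P_3\oplus P_2\to P_2\to P_1\to\tau\to0.$$
The map $P_2\to P_1$ merges the two blocks. The first map is
$$(A,B,C)\mapsto(A\cup B,C)-(A,B\cup C),\qquad(A,B)\mapsto(A,B)-(B,A).$$
The sequence is exact, because these moves connect all ordered two-block partitions of a given set. For two elements, use the swap. For more elements, the inclusion poset of proper nonempty subsets is connected.

Extend the sequence to a resolution of $\tau$ by direct sums of the $P_r$. Tensoring with $\bar I$ and dualizing gives an exact sequence of complexes
$$0\to J^*\to N_1\xrightarrow{\Delta}N_2\to N_3\oplus N_2\to\cdots.$$
All terms after $J^*$ lie in a common bounded range of degrees and have cohomology only in degree zero. So $H(J^*)$ is the cohomology of the complex formed by their $H^0$, starting in degree zero. Since $H^0N_1=0$, we obtain the vanishing statement and
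$$H^1(J^*)\cong\ker(H^0N_2\to H^0N_3\oplus H^0N_2),$$
through the stated zigzag.

Let $k=1$. Proposition 2.1 identifies $H^0N_2$ with the weight $w$ part of the free Lie algebra on $x_1,t_{12}$. The component of $\psi^{12,3}$ on graphs touching all three vertices is $\psi^{12,3}-\psi^{1,3}-\psi^{2,3}$. The corresponding component of $\psi^{1,23}$ is $\psi^{1,23}-\psi^{1,2}-\psi^{1,3}$. Their equality is (LP). The remaining condition is $\psi^{1,2}=\psi^{2,1}$. ∎

**Lemma 3.2.** *For $g\ge2$, the space $\mathfrak{lp}_{g+m,g}$ is zero when $m$ is odd. Consequently (LP) implies $\psi^{1,2}=\psi^{2,1}$.*

*Proof.* The element $\sum_{i\in A\cup B}x_i$ commutes with both arguments of $\psi^{A,B}$. Hence $\psi^{B,A}=(-1)^m\psi^{A,B}$.

Put $R_{123}=\psi^{1,2}+\psi^{12,3}-\psi^{2,3}-\psi^{1,23}$. If $m$ is odd and $\psi$ satisfies (LP), then
$$0=R_{123}-R_{213}+R_{231}=2(\psi^{1,2}+\psi^{1,3}-\psi^{1,23}).$$
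This identity lies in the free Lie algebra on $x_1,t_{12},t_{13}$. Setting $t_{12}=t_{13}$ gives $(2-2^g)\psi=0$. ∎

For $k=1$, turning the leg into a hair gives a chain map
$$\pi:J_{g,n-1}\to G_{g,n}.$$
It has a section, given by averaging over the choice of a hair. This holds compatibly in both variants. We record two consequences for $g+n\ge3$.

First, allowing tadpoles does not change $H(G_{g,n})$, because by the resolution above it does not change $H(J)$. Second, by (3.1),
$$\mathcal H^e(g,n)=0\ \text{ for }e<2g+n-2,\qquad\Phi\pi^*\text{ is injective on }\mathcal H^{2g+n-2}(g,n).\tag{3.2}$$

## 4. Proof of Theorem A(1)

It remains to show that $\pi^*$ is onto in the lowest degree. This is where we need a second colour. We allow tadpoles, fix $g\ge2$, and use the coefficient systems of [TW].

A *core* is a connected graph of genus $g$ with all valences at least three. A *pointed core* is defined in the same way, except that it has one univalent vertex $*$. The edge at $*$ is its leg.

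Let $M$ assign a bounded chain complex to each core, functorially for isomorphisms and forest contractions. Put
$$K(M)=\bigoplus_\Gamma\big(\det E(\Gamma)\otimes M(\Gamma)\big)_{\operatorname{Aut}\Gamma}.$$
The degree is the number of edges plus the degree in $M$. The differential combines edge contraction with the differential of $M$. Define $K'(M)$ likewise for pointed cores, neither counting nor contracting the leg. Filtering by the number of edges shows that $K$ and $K'$ preserve quasi-isomorphisms.

Let $C=(C_1\to C_0)$ be the cellular chain complex of a core. Let $\bar C$ be that of a pointed core relative to $*$. Write $H_1$ for the first homology and $S^m=\mathrm{Sym}^mH_1$. The graded exterior power is the Koszul complex
$$\Lambda^nC=\bigoplus_i\Lambda^iC_0\otimes\mathrm{Sym}^{n-i}C_1.$$
In this section we grade $J$ by the number of edges other than the leg.

**Lemma 4.1.**

1. $G_{g,n}\cong K(\Lambda^nC)$.
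2. *If $M$ is a functor of $H_1$, then $K'(M)\cong K(M\otimes C)$.*
3. *There is a quasi-isomorphism $K'(\bigotimes_a\Lambda^{m_a}\bar C)\to J_{g,\mathbf m}$.*

*Proof.* (1) A nonzero graph has at most one hair at each vertex, so it is a subdivided core with hairs. Represent a hair at a core vertex $v$ by an odd variable $\theta_v\in C_0$.

An edge $e$ from $u$ to $v$ carrying $r$ hairs is a string $e_0h_1e_1\cdots h_re_r$ of odd symbols. Represent it by $e\otimes\vec e^{\,r}/r!$, where $\vec e\in C_1$. Reversing the string gives the sign $(-1)^r$, as required.

For $r\geq1$, contracting an inner segment gives zero. Contracting the two end segments gives the Koszul differential $(\theta_u-\theta_v)\,\partial/\partial\vec e$. For $r=0$ we get the contraction of the core edge.

(2) The leg is attached either at a vertex of a core or inside an edge. Apply the computation in (1), treating the leg as a single hair.

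(3) Send $\prod_a(\vec e_a)^{r_a}/r_a!$ to the sum of all strings as above with $r_a$ hairs of colour $a$. Inner contractions vanish or cancel in pairs. Not contracting the edge at $*$ amounts to setting $\theta_*=0$. So this is a chain map.

Filter by the number of core edges plus the number of hairs not at core vertices. On the associated graded, each core edge contributes the inclusion of the symmetric tensors on $\mathbb Q^k$ into the reduced bar complex of $\Lambda(\mathbb Q^k)$. This inclusion is a quasi-isomorphism, since the exterior algebra is Koszul. ∎

The chain $\kappa=\sum_v(\operatorname{val}(v)-2)v$ is compatible with contractions and has total coefficient $2g-2\ne0$. Thus there are natural quasi-isomorphisms $\mathbb Q\kappa\oplus H_1[1]\to C$ and $H_1[1]\to\bar C$. With $M_{\mathbf m}=\bigotimes_aS^{m_a}$, the lemma gives
$$H_e(J_{g,\mathbf m})\cong H_{e-m}K(M_{\mathbf m})\oplus H_{e-m-1}K(M_{\mathbf m}\otimes H_1),\tag{4.1}$$
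$$H_e(G_{g,n})\cong H_{e-n}K(S^n)\oplus H_{e-n+1}K(S^{n-1}).\tag{4.2}$$
Formula (4.2) is [TW, Theorem 1].

By Proposition 3.1, the left side of (4.1) vanishes for $e<2g+m-1$. Hence $H_jK(M_{\mathbf m})=0$ for $j<2g-1$. Taking $\mathbf m=(r)$ and $\mathbf m=(r,1)$ gives, for all $r\ge 0$,
$$H_jK(S^r)=H_jK(S^r\otimes H_1)=0\qquad(j<2g-1).$$

Now take $e=2g+n-2$. By (4.1) and (4.2), both $H_e(J_{g,n-1})$ and $H_e(G_{g,n})$ are isomorphic to $H_{2g-1}K(S^{n-1})$. The injection $\pi^*$ is therefore an isomorphism in this degree. Proposition 3.1, Lemma 3.2 and (3.2) now prove Theorem A(1). ∎

We have also shown
$$H_{2g-1}K(S^m)^*\cong\mathfrak{lp}_{g+m,g}.\tag{4.3}$$

## 5. Proof of Theorem A(2) and A(3)

### The first inclusion

Filter $\mathfrak t(\{0,1,2,3\})$ decreasingly, giving $t_{0i}$ degree zero and the other generators degree one. The relations of $\mathfrak p(\{1,2,3\})$ hold in the associated graded, with $x_i=t_{0i}$. We get a surjection
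$$\mathfrak p(\{1,2,3\})\to\mathrm{gr}\,\mathfrak t(\{0,1,2,3\}).$$
By Proposition 2.1, both sides have the Hilbert series of the sum of the free Lie algebras on one, two and three generators. So this map is an isomorphism.

Let $\psi\in\mathfrak{grt}_1$ have weight $w$ and depth $g$. The term $\psi(t_{12},t_{23})$ lies in filtration $w>g$. Thus the degree $g$ part of the pentagon equation is (LP) for the leading term of $\psi$.

### The second inclusion

Encode the word $x^{a_0}yx^{a_1}\cdots yx^{a_g}$ by the monomial $z_0^{a_0}\cdots z_g^{a_g}$. Write $\rho_\psi(z_0,\dots,z_g)$ for the polynomial of $\psi$, and put $f=\rho_\psi(0,z_1,\dots,z_g)$. By definition (see [Br]), $\psi\in\mathrm{Lie}_{w,g}$ lies in $\mathfrak{ls}_{w,g}$ if
$$\sum_{\text{shuffles }\mathbf z\text{ of }u_1\cdots u_a\text{ and }v_1\cdots v_b}f(\mathbf z)=0\qquad(a,b\ge1,\ a+b=g).\tag{5.1}$$

We derive (5.1) from a representation of $\mathfrak p(\{1,2,3\})$. It is modelled on Furusho's use of two-variable polylogarithms [Fu].

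Work over the field of rational functions in $u_1,\dots,u_a,v_1,\dots,v_b$. Take the vector space with basis all words in these letters, together with symbols $q_{ij}$ for $0\le i\le a$ and $1\le j\le b$. Set $u_0=0$. Let $q_{00}$ be the empty word $\varnothing$, and set $q_{i0}=0$ for $i>0$. Let $W_{ij}$ be the sum of the shuffles of $u_1\cdots u_i$ and $v_1\cdots v_j$.

Define operators $X,Y,A,B,C$ as follows.

- On a nonempty word, $X$ and $Y$ both multiply by the value of the last letter, $C$ deletes the last letter, and $A=B=0$. All five operators kill $\varnothing$.
- For $j\ge1$, put $Xq_{ij}=u_iq_{ij}$, $Yq_{ij}=v_jq_{ij}$ and $Cq_{ij}=0$.
- For $j\ge1$, put $Aq_{0j}=0$ and $Bq_{0j}=q_{0,j-1}$.
- For $i,j\ge1$, with a dot denoting concatenation, put
$$Aq_{ij}=q_{i-1,j}-W_{i-1,j-1}\cdot v_j,\qquad Bq_{ij}=q_{i,j-1}+W_{i-1,j-1}\cdot u_i.$$

Comparing eigenvalues gives $[X,Y]=[Y,A]=[X,B]=[X-Y,C]=0$. Also $AC=BC=0$. For $i,j\ge1$, the shuffle recursion gives
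$$(BA-AB)q_{ij}=Bq_{i-1,j}-Aq_{i,j-1}=W_{i-1,j-1}=CBq_{ij}=-CAq_{ij}.$$
This includes the cases $i=1$ or $j=1$, by our conventions. On all other basis vectors, $AB$, $BA$, $CA$ and $CB$ vanish. Hence $[A,B+C]=[B,A+C]=0$, and
$$(x_1,x_2,x_3,t_{12},t_{23},t_{13})\mapsto(X,\,Y-X,\,-Y,\,A,\,B,\,C)$$
is a representation. In it, (LP) becomes
$$\psi(X,A+C)+\psi(Y-X,B)=\psi(Y,B+C)+\psi(X,A).$$

Apply this to $q_{ab}$ and take the coefficient of $\varnothing$. The term $\psi(Y-X,B)$ contributes zero because it preserves the $X$-eigenvalue $u_a$. The term $\psi(X,A)$ contributes zero because it preserves the $Y$-eigenvalue $v_b$.

The coefficient in $\psi(X,A+C)q_{ab}$ is a sum over paths from $q_{ab}$ to $\varnothing$. Each path contributes its sign times $\rho_\psi$, evaluated on the $X$-eigenvalues along the path in reverse order. A path runs through $q_{ab},\dots,q_{ib}$ for some $i\ge1$. It then jumps, with sign $-1$, to a word $\mathbf w\cdot v_b$, where $\mathbf w$ occurs in $W_{i-1,b-1}$. Finally it deletes letters. Its contribution is
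$$-f(\mathbf w,v_b,u_i,\dots,u_a).$$
These arguments run exactly once through the shuffles ending in $u_a$.

In the same way, $\psi(Y,B+C)$ gives the sum of $f$ over the shuffles ending in $v_b$, with sign $+1$. Equating the two sides gives (5.1). This proves A(2).

### Genus two and three

We use Goncharov's theorem ([Go1], [Go2, §2]; see [Br] for this formulation). For $g=2,3$, the space $\mathfrak{ls}_{w,g}$ is spanned by Ihara brackets of the elements $\mathrm{ad}_x^{2k}y$, $k\ge1$. Moreover,
$$\dim\mathfrak{ls}_{m+3,3}=\Big\lfloor\frac{m^2-1}{48}\Big\rfloor\quad\text{for even }m>0,\tag{5.2}$$
and this dimension is zero for all other $m$.

The elements $\mathrm{ad}_x^{2k}y$ are the leading terms of Drinfeld's elements $\sigma_{2k+1}\in\mathfrak{grt}_1$ [Dr]. The Ihara bracket is homogeneous for the $y$-degree. Hence $\mathfrak{ls}_{w,g}\subseteq\mathrm{gr}^g_w\mathfrak{grt}_1$ for $g=2,3$, and both inclusions in A(2) are equalities. This proves A(3). ∎

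## 6. Proof of Theorem B

In this section graphs have no tadpoles. The loop order $w$ part of $\mathsf{GC}_2$ is $G_{w,0}^*$. Its degree zero part consists of functions on graphs with $2w$ edges and $w+1$ vertices. Write $\mathsf{ICG}(T)=I(T)^*$ for $k=0$.

We use the following description of Willwacher's isomorphism [Wi, §§5–6]. See also [RW, §7], where the last step is expressed through special derivations.

Represent $\psi$ by a cocycle $\gamma$ supported on graphs without cut vertices, as is possible by [CGV]. Define $\gamma_0\in\mathsf{ICG}(\{0\})$ by evaluating $\gamma$ with $0$ regarded as an ordinary vertex. Choose $\beta\in\mathsf{ICG}(\{0,1\})$ with
$$d\beta=\delta\gamma_0:=\gamma_0^{1}-\gamma_0^{01}+\gamma_0^{0}.$$
Then the cocycle
$$\delta\beta:=\beta^{1,2}-\beta^{01,2}+\beta^{0,12}-\beta^{0,1}$$
represents a nonzero multiple of $\psi(t_{01},t_{12})$. Here superscripts denote pullback along merging and extension by zero. The class does not depend on $\beta$.

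### Three lemmas

**Lemma 6.1.** *A nonzero $\psi\in\mathfrak{grt}_1$ of weight $w$ and depth $g$ satisfies $2g<w$.*

*Proof.* Antisymmetry gives $2g\le w$. If equality holds, $\psi$ has bidegree $(g,g)$. Put $z=-x-y$. Both $\psi(x,y)$ and $\psi(y,z)$ have $y$-degree at least $g$, so the same holds for $\psi(z,x)$. This forces $\psi(x+y,x)=\psi(y,x)$.

Together with antisymmetry, this makes $\psi$ invariant under both elementary generators of $SL_2(\mathbb Z)$. The three terms of the cyclic relation are then equal, so $3\psi=0$. ∎

Let $L(S)\subset\mathsf{ICG}(\{0\}\sqcup S)$ be the summand of cochains supported on graphs touching $S$. In weight $w$, let $F^pL(S)$ consist of the cochains vanishing on graphs with $\operatorname{val}(0)>w-p$.

Contracting an edge at $0$ raises $\operatorname{val}(0)$, and other contractions preserve it. So the filtration is compatible with the differential and the bracket. Reading edges at $0$ as hairs identifies $F^p/F^{p+1}$ with the depth $p$ part of $I(S)^*$ for $k=1$, compatibly with brackets.

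**Lemma 6.2.** *Let $Z\in F^pL(\{1,2\})$ be a degree zero cocycle of weight at least two, whose leading term represents $\varphi(x_1,t_{12})$. Then $Z$ represents $(\varphi+\varphi')(t_{01},t_{12})$ for some $\varphi'$ of depth greater than $p$.*

*Proof.* Write $\varphi$ as a combination of iterated brackets and evaluate it on the cocycles $t_{01},t_{12}$. This gives a cocycle in $F^p$ whose leading term represents $\varphi(x_1,t_{12})$. Subtracting it and a coboundary moves $Z$ into $F^{p+1}$. By Proposition 2.1, the new leading term again represents a Lie polynomial in $x_1,t_{12}$. Repeat; the filtration is finite. ∎

The *cone* of a hairy graph is obtained by joining all its hairs to a new vertex $0$. The next lemma is a variant of [CGV].

**Lemma 6.3.** *For $\nu\ge3$, the graphs whose cone has a cut vertex span an acyclic subcomplex of $G_{p,\nu}$.*

*Proof.* Nonzero contractions preserve the existence of a cut vertex. The vertex $0$ is not a cut vertex, so it lies in a unique block $B$ of the cone. Filter by the number of edges of $B$.

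For fixed $B$, the rest of the graph is given by an element of $\mathcal G(\{v\})$, with $k=0$, at each vertex $v\ne0$ of $B$. This element must have positive weight if $v$ is bivalent in $B$. At least one of these elements has positive weight.

By the proof of Proposition 2.1, $\mathcal G(\{v\})$ is acyclic in positive weight. So the tensor products are acyclic, as are their coinvariants under the automorphisms of $(B,0)$. ∎

### The proof

Let $\psi$ have depth $g$. Among its representatives supported on graphs without cut vertices, choose $\gamma$ with the least maximal valence $\nu$. Put $p=w+1-\nu$. Note that $\nu\geq3$, so $p<w$.

Let $c$ be the restriction of $\gamma_0$ to graphs with $\operatorname{val}(0)=\nu$. Since $\gamma$ vanishes on graphs with a larger valence, $c$ is a cocycle in $G_{p,\nu}^*$. Its degree is $2w-\nu=2p+\nu-2$.

**Step 1: $g\ge p$, with equality exactly when $[c]\neq0$.**

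The cochain $\delta\gamma_0$ is supported on graphs touching both $0$ and $1$, with $\operatorname{val}(0)+\operatorname{val}(1)\le\nu$. So it lies in $F^p$. Its leading term lives on graphs with $\operatorname{val}(1)=1$, and equals $-\pi^*c$.

The cochains in $F^pL(\{1\})$ supported on graphs touching $0$ form an acyclic complex, because its graded pieces are summands of $N_1$. Choose $\beta$ in this complex. Its leading term $\bar\beta$ satisfies $d\bar\beta=-\pi^*c$.

On graphs with $\operatorname{val}(0)\ge w-p$, we have $\beta^{1,2}=0$ and $\beta^{01,2}=\beta^{0,2}$. Therefore $\delta\beta$ lies in $F^p$ and has leading term $\Delta\bar\beta$. By Proposition 3.1 and Lemma 6.2, a nonzero multiple of $\psi$ equals $\Phi\pi^*[c]$ plus terms of depth greater than $p$. The claim follows from (3.2).

**Step 2: $[c]\ne0$.**

Suppose $c=db$. By Lemma 6.3, we may choose $b$ supported on graphs whose cones have no cut vertex. Step 1 gives $g\ge p+1$, that is, $\nu\ge w+2-g$. Lemma 6.1 then gives $2\nu>w+4$.

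A graph of degree $-1$ in $\mathsf{GC}_2$ has $w$ vertices and $2w-1$ edges. If one vertex $v$ has valence $\nu$, every other vertex has valence at most
$$2(2w-1)-\nu-3(w-2)=w+4-\nu<\nu.\tag{6.1}$$
So we can define a cochain $\alpha$ by $\alpha(\Gamma)=b(\Gamma,v)$ if such a vertex exists, and $\alpha(\Gamma)=0$ otherwise. Here $(\Gamma,v)$ is the hairy graph obtained by removing $v$, and $b$ is zero on disconnected graphs.

Let $\Gamma$ have degree zero. If it has a vertex of valence greater than $\nu$, so does every contraction. Then $d\alpha(\Gamma)=0$ by (6.1). If it has a vertex $v$ of valence $\nu$, contractions at $v$ contribute zero for the same reason. The other contractions give
$$d\alpha(\Gamma)=db(\Gamma,v)=\gamma(\Gamma).$$
Thus $\gamma-d\alpha$ has maximal valence less than $\nu$. It is still supported on graphs without cut vertices, contradicting the choice of $\gamma$.

Steps 1 and 2 give $\nu=w+1-g$.

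**Step 3: allowing cut vertices cannot lower the maximal valence.**

Let $Y_{\ge j}$ be the subcomplex of the weight $w$ part of $\mathcal G(\{0\})$, with $k=0$, spanned by graphs with $\operatorname{val}(0)\ge j$. Put $Y_j=Y_{\ge j}/Y_{\ge j+1}$. Grade the duals by $2V-E$, which agrees with the degree in $\mathsf{GC}_2$.

Removing $0$ identifies $Y_j$ with a summand of the free graded commutative algebra on the complexes $G_{h,n}$, $n\geq1$. A connected factor with $e$ edges contributes $e-(2h+n-2)$ to the degree. The complexes with $h+n\le2$ are zero. By (3.2), $Y_j^*$ has no cohomology in negative degrees, and hence neither does $Y_{\ge j}^*$. It follows that
$$H^0(Y_\nu^*)\to H^0(Y_{\ge\nu}^*)$$
is injective. Connected hairy graphs form a direct summand of $Y_\nu$, so $c$ is not exact in $Y_{\ge\nu}^*$.

Forgetting the marking of $0$ is a chain map $Y_{\ge\nu}\to G_{w,0}$. It pulls $\gamma$ back to $c$. It pulls any cochain of maximal valence less than $\nu$ back to zero. So no such cochain represents $\psi$. ∎

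## 7. Proof of Theorem C

### Growth

Put $m=n-1$. For $\psi\in\mathrm{Lie}_{g+m,g}$, the polynomial $\rho_\psi$ is translation invariant and homogeneous of degree $m$. This gives the upper bound $\binom{m+g-1}{g-1}$.

For the lower bound, put $V_{g,m}=\mathrm{gr}^g_{g+m}\mathfrak{grt}_1$. Recall the Ihara bracket
$$\{F,F'\}=D_FF'-D_{F'}F+[F,F'],\qquad D_Fx=0,\quad D_Fy=[y,F].$$
Put $\ell_i=z_i-z_{i+1}$, with indices modulo $g+1$. For $F$ of $y$-degree $g-1$, expanding the definition gives
$$\rho_{\{\mathrm{ad}_x^{2k}y,F\}}=\sum_{i=0}^g\ell_i^{2k}\big(\rho_F(\hat z_i)-\rho_F(\hat z_{i+1})\big).\tag{7.1}$$
Here $\hat z_i$ is the list $z_0,\dots,z_g$ with $z_i$ omitted.

Let $g\ge2$, let $m$ be even, and suppose $m-d\ge g(d+1)$. We claim that
$$\bigoplus_{0<r\le d,\ r\text{ even}}V_{g-1,r}\to V_{g,m},\qquad(F_r)\mapsto\sum_r\{\mathrm{ad}_x^{m-r}y,F_r\}$$
is injective. By (7.1), an element of the kernel satisfies $\sum_i\ell_i^{m-d}R_i=0$, where
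$$R_i=\sum_r\ell_i^{d-r}\big(\rho_{F_r}(\hat z_i)-\rho_{F_r}(\hat z_{i+1})\big)$$
has degree $d$.

Fix $i$. The linear forms $\ell_j$ are pairwise independent. For each $j\ne i$, choose a constant vector field $\partial_j$ with $\partial_j\ell_j=0$ and $\partial_j\ell_i=1$. The operator $\prod_{j\ne i}\partial_j^{d+1}$ kills every summand except the $i$-th. Each of its $g(d+1)\le m-d$ factors lowers a positive order of vanishing along $\ell_i=0$ by exactly one. Hence $R_i=0$.

For $i<g$, this says that
$$\sum_r\ell^{d-r}\rho_{F_r}(z_0,\dots,z_{i-1},z,z_{i+2},\dots,z_g)$$
is invariant under $z\mapsto z+\ell$. It is therefore independent of $z$. So each $\rho_{F_r}$ is independent of all its variables. Since $r>0$, it is zero. This proves the claim.

We have $V_{1,m}\neq0$ for even $m>0$. Take $d=\lfloor(m-g)/(g+1)\rfloor$ and induct on $g$. This gives $\dim V_{g,m}\ge c_gm^{g-1}$ for large even $m$, with $c_g>0$. Theorem A now gives the lower bound. The statement about $\mathcal M_{g,n}$ follows from [CGP] and Poincaré duality.

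### Genus three

Cores of genus 3 have at most six edges. By §4, $K(S^m)$ has homology only in degrees 5 and 6. By (4.3), Theorem A and (5.2), the dimension in degree 5 is $a_m$. It remains to compute the Euler characteristic.

As in [CGV], the cores with a separating point span an acyclic subcomplex. To see this, filter by the number of non-separating edges, so that only bridges are contracted. Fix the core obtained by contracting all bridges. Each of its cut vertices contributes a complex of trees on which the adjacent blocks are distributed. Choose one of these blocks. Contraction pairs the trees in which it sits alone at a leaf with all the other trees, so this complex is acyclic.

Four cores remain (see [BCGY, Figure 1]). The table lists the series $\sum_m\dim(\det E\otimes S^m)_{\operatorname{Aut}}\,t^m$.

| Core | Edges | Series |
|---|---|---|
| Four parallel edges | 4 | $t^6/D$ |
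| Triangle with two doubled sides | 5 | $t^2(1+t^3)/((1-t^2)^2(1-t^4))$ |
| Square with two opposite doubled sides | 6 | $t^5/((1-t^2)^2(1-t^4))$ |
| $K_4$ | 6 | $(1+t^9)/D$ |

The rows are obtained as follows.

1. We count polynomials of even degree that are alternating for the reflection representation of $S_4$.
2. Let $\alpha,\beta$ be the two 2-cycles and $\eta$ the averaged long cycle. We count polynomials odd in $\alpha$, odd in $\beta$, and invariant under $(\alpha,\beta,\eta)\mapsto(\beta,\alpha,-\eta)$.
3. The same conditions apply. One more automorphism acts by $-1$ on both $H_1$ and $\det E$, so only odd degrees survive.
4. The group acts trivially on $\det E$ and as the rotation group of the cube on $H_1$.

The alternating sum of the four series is $(1-t^2-t^4+t^9)/D$. Adding $\sum a_mt^m$ gives $1+t^9/D$. Hence $\dim H_6K(S^m)=b_m$, and (4.2) completes the proof. ∎
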